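# Singular locally conformally Kähler spaces and subvarieties of Hopf manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact complex space $X$ is **LCK with potential** if one of its coverings carries a positive strictly plurisubharmonic function which the deck group multiplies by constants. Every subvariety of a Hopf manifold has this property, and the converse is known for manifolds of dimension at least 3. We determine exactly when the converse holds for reduced spaces with arbitrary singularities and with components of dimension at least 2. The only obstruction is a non-negative integer, computed from the normalization along points and curves. It vanishes for all normal spaces and for Cohen–Macaulay spaces of dimension at least 3. For surfaces it equals $-\chi(\mathcal O_X)$. We also construct threefolds which are LCK with potential, are homeomorphic and locally isomorphic to a subvariety of a Hopf manifold, and admit no embedding.

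**Contents**

1. Introduction
2. Flat line bundles on LCK spaces with potential
3. Embeddings into Hopf manifolds

## 1 Introduction

### 1.1 Subvarieties of Hopf manifolds

**Definition 1.1:** Let $A\in GL(N,\mathbb C)$, $N\ge2$, have all its eigenvalues in the open unit disc. The quotient $H_A=(\mathbb C^N\setminus0)/\langle A\rangle$ is called a **linear Hopf manifold**.

In locally conformally Kähler (LCK) geometry these manifolds play the part of projective spaces. The counterpart of Kodaira's theorem is due to Ornea and Verbitsky [OV1]: a compact manifold of dimension at least 3 embeds into some $H_A$ if and only if it has an LCK metric with potential.

Kodaira's theorem was extended to singular spaces by Grauert [G2]. Here we solve the corresponding problem for Hopf manifolds, by giving an intrinsic characterization of their subvarieties with components of dimension at least 2 (Theorem 3.1). A potential alone turns out to be insufficient. One more condition is needed, and it cannot be read off from the local structure of the singularities.

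### 1.2 LCK spaces

Throughout the paper, $X$ is a compact, connected, reduced complex space, all of whose irreducible components have dimension at least 2. A function on a complex space is smooth, or (strictly) plurisubharmonic, if it extends to such a function in local embeddings into affine space. We abbreviate "plurisubharmonic" to "psh".

**Definition 1.2:** The space $X$ is **LCK with potential** if there is a Galois covering of $X$ with a smooth, positive, strictly psh function $\varphi$, such that each deck transformation multiplies $\varphi$ by a constant. We call $\varphi$ a **potential**.

**Definition 1.3:** Let $\nu:X^\nu\to X$ be the normalization, and put $Q=\nu_*\mathcal O_{X^\nu}/\mathcal O_X$. Let $Q_1\subset Q$ be the subsheaf of sections whose support has dimension at most 1; it is coherent [ST]. The **defect** of $X$ is
$$\delta(X)=\chi(X,Q_1).$$

The defect depends only on the complex structure. It is zero if $X$ is normal. It is also zero if $X$ satisfies Serre's condition $S_2$ and its components have dimension at least 3. Indeed, holomorphic functions then extend across curves, so that $Q_1=0$.

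### 1.3 Survey of literature

Subvarieties of Hopf manifolds were studied by Kato [K], and their coherent sheaves more recently in [OV5]. LCK structures on singular spaces were investigated by Preda and Stanciu [PS]. We know of no earlier embedding theorem for such spaces. All linear Hopf manifolds have a potential, see [OV1] and the construction from pseudoconvex shells in [OV2].

The proof in [OV1] has two steps. The pseudoconcave end of the covering is filled by the theorem of Rossi and Andreotti–Siu [Ro], [AS]. Eigenfunctions of the monodromy are then found by Riesz–Schauder theory, see also [OV3]. The filling theorem applies to normal spaces of dimension at least 3, and that case of our result could also be approached in this way. It fails for general pseudoconcave surfaces, and the treatment of smooth surfaces in [OV4] relies instead on global spherical shells. For non-normal spaces the conclusion itself can be false (§3.4).

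We keep the Riesz–Schauder step and use no filling theorem. Holomorphic functions are obtained by combining the bumping method of [AG] with a Fourier–Laplace transform in the direction of the deck group. The use of this transform on periodic ends goes back to Taubes [T]. It reduces the problem to the vanishing of $H^1$ for a single flat line bundle on $X$. We show that the generic dimension of this group is exactly $\delta(X)$.

## 2 Flat line bundles on LCK spaces with potential

### 2.1 Cyclic coverings

The following reduction is the same as for manifolds, cf. [OV4].

**Lemma 2.1:** Let $X$ be LCK with potential. Then there are a connected $\mathbb Z$-covering $p:\tilde X\to X$, a generator $\gamma$ of its deck group, and a potential $\varphi$ on $\tilde X$, such that $\varphi\circ\gamma=c\varphi$ with $0<c<1$.

**Proof:** Lift a potential to the universal covering. Choose a basis $e_j$ of $\operatorname{Hom}(\pi_1(X),\mathbb R)$. A partition of unity gives smooth functions $a_j$ with $g^*a_j=a_j+e_j(g)$ for all $g\in\pi_1(X)$. By compactness, $\varphi\exp(\sum s_ja_j)$ is a potential for all small $s_j$.

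We choose the $s_j$ so that the logarithm of its character is rational. The image of the character is then cyclic. It is non-trivial, since a strictly psh function has no local maximum on a space of positive dimension. Take the covering defined by the kernel. ∎

We fix these data and put
$$\tau=\frac{\log\varphi}{\log(1/c)},\qquad \Omega_a=\{\tau<a\}.$$
The function $\tau:\tilde X\to\mathbb R$ is proper, and $\tau\circ\gamma=\tau-1$.

**Definition 2.2:** For $\lambda\in\mathbb C^*$, let $L_\lambda$ be the flat line bundle on $X$ whose sections over $U$ are the holomorphic functions $f$ on $p^{-1}(U)$ with $f\circ\gamma=\lambda f$. These bundles form a line bundle $\mathcal L$ on $X\times\mathbb C^*$. For a coherent sheaf $\mathcal F$ on $X$, the **generic dimensions** of its cohomology are
$$h^q_{\rm gen}(\mathcal F)=\min_\lambda\ \dim H^q(X,\mathcal F\otimes L_\lambda).$$

By Grauert's semicontinuity theorem [G1], the minimum is attained outside a discrete subset of $\mathbb C^*$, and $\sum(-1)^qh^q_{\rm gen}(\mathcal F)=\chi(X,\mathcal F)$.

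### 2.2 Generic vanishing

**Proposition 2.3:** For every coherent sheaf $\mathcal F$ on $X$ and every $q\ge2$, one has $h^q_{\rm gen}(\mathcal F)=0$.

**Proof:** Let $\pi:E\to X$ be the quotient of $\tilde X\times\mathbb C$ by $(x,v)\mapsto(\gamma x,c^{-1/2}v)$. The function $\varphi(x)|v|^2$ descends to a smooth exhaustion of $E$. Away from the zero section, its local extensions are strictly psh on the hypersurfaces $v=\mathrm{const}$. Their Levi forms therefore have at most one non-positive eigenvalue.

By [AG, Théorème 14], a space with an exhaustion satisfying this condition outside a compact set has finite-dimensional coherent cohomology in degrees $q\ge2$. In particular,
$$H^q(E,\pi^*\mathcal F)=H^q(X,\pi_*\pi^*\mathcal F)$$
is finite-dimensional. Taylor expansion in $v$ shows that $\bigoplus_{k=0}^m\mathcal F\otimes L_{c^{k/2}}$ is a direct summand of $\pi_*\pi^*\mathcal F$ for every $m$. Hence $H^q(X,\mathcal F\otimes L_{c^{k/2}})=0$ for large $k$. ∎

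**Proposition 2.4:**

(i) If a coherent sheaf $\mathcal F$ has no non-zero local section with support of dimension at most 1, then $h^0_{\rm gen}(\mathcal F)=0$.

(ii) One has $h^q_{\rm gen}(\nu_*\mathcal O_{X^\nu})=0$ for all $q$.

**Proof:** Let $K^\bullet$ be the dualizing complex of $X$. The duality theorem of Ramis and Ruget [RR] identifies $H^i(X,\mathcal G)^*$ with $\operatorname{Ext}^{-i}(X;\mathcal G,K^\bullet)$ for every coherent $\mathcal G$. Put $\mathcal K^j=\mathcal Ext^{-j}(\mathcal F,K^\bullet)$. The local-to-global spectral sequence gives
$$\dim H^i(X,\mathcal F\otimes L_\lambda)\le\sum_{s\ge0}\dim H^s(X,\mathcal K^{i+s}\otimes L_{1/\lambda}).$$
By Proposition 2.3 it follows that
$$h^i_{\rm gen}(\mathcal F)\le h^0_{\rm gen}(\mathcal K^i)+h^1_{\rm gen}(\mathcal K^{i+1}).\tag{2.1}$$

In a local embedding into $\mathbb C^m$, the sheaf $\mathcal K^j$ is $\mathcal Ext^{m-j}(\mathcal F,\mathcal O_{\mathbb C^m})$. If a prime $\mathfrak p$ of dimension $d$ lies in the support of one of its stalks, the Auslander–Buchsbaum formula gives
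$$\operatorname{depth}\mathcal F_{\mathfrak p}\le j-d.\tag{2.2}$$

Under the assumption of (i), $\mathcal F$ has no associated prime of dimension 0 or 1. By (2.2), $\mathcal K^0=0$ and $\mathcal K^1$ has finite support. So (i) follows from (2.1).

For (ii), let $Y$ be a connected component of $X^\nu$, of dimension $n$, and take $\mathcal F=\nu_*\mathcal O_Y$. In view of (i) and Proposition 2.3, only $q=1$ remains.

Suppose that $n\ge3$. By normality, $\operatorname{depth}\mathcal F_{\mathfrak p}\ge\min(2,n-d)$. By (2.2), $\mathcal K^1=0$ and $\mathcal K^2$ has finite support. Again (2.1) gives the result.

Suppose that $n=2$. Then $h^1_{\rm gen}(\mathcal F)=-\chi(\mathcal O_Y)$. Let $\sigma:S\to Y$ be a resolution. We have
$$\chi(\mathcal O_Y)=\chi(\mathcal O_S)+\operatorname{length}R^1\sigma_*\mathcal O_S\ge\chi(\mathcal O_S).$$
A compact smooth surface with $\chi(\mathcal O_S)<0$ is bimeromorphic to a ruled surface [BHPV, Chapter VI]. In that case there would be a non-constant map $\mathbb P^1\to X$. It would lift to $\tilde X$, which is impossible since $\varphi$ is strictly psh. Thus $\chi(\mathcal O_Y)\ge0$, and $h^1_{\rm gen}(\mathcal F)=0$. ∎

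### 2.3 The defect

**Theorem 2.5:** Let $X$ be LCK with potential. Then $h^1_{\rm gen}(\mathcal O_X)=\delta(X)$. In particular, $\delta(X)\ge0$. If $X$ is a surface, then $\delta(X)=-\chi(\mathcal O_X)$.

**Proof:** Twist the sequence $0\to\mathcal O_X\to\nu_*\mathcal O_{X^\nu}\to Q\to0$ by a generic $L_\lambda$. Propositions 2.3 and 2.4 give
$$h^0_{\rm gen}(Q)=h^1_{\rm gen}(\mathcal O_X),\qquad h^1_{\rm gen}(Q)=h^2_{\rm gen}(\mathcal O_X)=0.$$
Proposition 2.4 (i) applies to $Q/Q_1$. The sequence $0\to Q_1\to Q\to Q/Q_1\to0$ therefore gives $h^0_{\rm gen}(Q_1)=h^0_{\rm gen}(Q)$ and $h^1_{\rm gen}(Q_1)=0$. Hence $\chi(Q_1)=h^1_{\rm gen}(\mathcal O_X)$.

For a surface, $Q_1=Q$ and $\chi(\nu_*\mathcal O_{X^\nu})=0$, which proves the last assertion. ∎

**Remark 2.6:** Since $h^q_{\rm gen}(\mathcal O_X)=0$ for $q\ne1$, the identity $\delta(X)=-\chi(\mathcal O_X)$ in fact holds for LCK spaces with potential of every dimension.

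## 3 Embeddings into Hopf manifolds

The purpose of this section is to prove the following.

**Theorem 3.1:** Let $X$ be a compact, connected, reduced complex space whose irreducible components have dimension at least 2. Then the following are equivalent.

(i) $X$ admits a closed holomorphic embedding into a linear Hopf manifold.

(ii) $X$ is LCK with potential, and $\delta(X)=0$.

(iii) $X$ is LCK with potential, and $\chi(\mathcal O_X)=0$.

Conditions (ii) and (iii) are equivalent by Remark 2.6. In §3.1 and §3.2 we assume (ii). By Theorem 2.5, this gives
$$H^1(X,L_{\lambda_0})=0\quad\text{for some }\lambda_0\in\mathbb C^*.\tag{3.1}$$

### 3.1 Pseudoconvex shells and the Cousin problem

The level sets of $\varphi$ are strictly pseudoconvex, and one passes from one of them to another by small bumps [AG]. We recall the construction.

**Lemma 3.2:** For $a<b$ there is a chain of open sets
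$$\Omega_a=D_0\subset D_1\subset\dots\subset D_l=\Omega_b,\qquad D_{j+1}=D_j\cup B_j,$$
where each $B_j\Subset\{\tau>a-1\}$ is Stein, and $D_j\cap B_j$ is Stein and Runge in $B_j$.

**Proof:** Choose finitely many smooth functions $\theta_i\ge0$, compactly supported in Stein open sets $O_i\Subset\{\tau>a-1\}$, such that $\sum\theta_i\le1$ with equality on $\{a\le\tau\le b\}$. For small $\varepsilon>0$, all functions $\varphi_i=\varphi-\varepsilon(\theta_1+\dots+\theta_i)$ are strictly psh.

If $[s,s+\varepsilon]\subset[c^{-a},c^{-b}]$, the sets $\{\varphi_i<s\}$ form a chain from $\{\varphi<s\}$ to $\{\varphi<s+\varepsilon\}$, with bumps $O_i\cap\{\varphi_i<s\}$. A sublevel set of a continuous psh function on a Stein space is Stein and Runge [N], so this chain has the required properties. Concatenate finitely many such chains. ∎

**Proposition 3.3:** For every step of such a chain, the map
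$$\mathcal O(D_j)\oplus\mathcal O(B_j)\longrightarrow\mathcal O(D_j\cap B_j),\qquad(f,h)\mapsto f-h,$$
is surjective.

**Proof:** Let $\mathcal C$ be the sheaf of continuous complex functions, and put $\mathcal Z=\mathcal C/\mathcal O$. Over a Stein open set, every section of $\mathcal Z$ is represented by a continuous function.

**Step 1: extension across a bump.** By a partition of unity, every continuous function $u$ on $D_j\cap B_j$ can be written as
$$u=u'-u'',\qquad u'\in\mathcal C(D_j),\quad u''\in\mathcal C(B_j),\quad u'=0\ \text{ outside }B_j.\tag{3.2}$$
Let $\zeta$ be a section of $\mathcal Z$ over $D_j$, represented by $u$ on $D_j\cap B_j$. Then $\zeta-u'$ and $-u''$ glue to a section over $D_{j+1}$. Thus $\zeta$ extends across the bump after being modified by a continuous function which vanishes outside $B_j$. The same holds if $\zeta$ is defined only on the part of $D_j$ where $\tau>a'$, for some $a'\le a-1$.

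**Step 2: extension with exponential growth.** Cover $X$ by finitely many open sets $U_i\Subset U_i^+$, with $U_i^+$ Stein and evenly covered. If these sets are small, their lifts can be numbered so that
$$U^+_{i,k}=\gamma^{-k}(U^+_{i,0})\subset\{|\tau-k|<1\}.$$
Call $k$ the *level* of $U_{i,k}$. Two of these sets can meet only if their levels differ by at most 1.

A *datum* on a set of levels is a family of bounded continuous functions $u_{i,k}$ on the corresponding sets $U_{i,k}$, whose differences are holomorphic on the overlaps. On a finite set of levels, the data form a Banach space for the supremum norm.

We claim that for every datum on the levels $0,\dots,4$ there is a datum on the levels $0,\dots,5$ which agrees with it on the levels $0,1,2$. Indeed, the given datum defines a section of $\mathcal Z$ over $\{0<\tau<4\}$. Apply Step 1 along a chain from $\Omega_4$ to $\Omega_6$. We get a section over $\{0<\tau<6\}$ which is unchanged on $\{0<\tau<3\}$. For $k=3,4,5$, represent it by continuous functions on $U^+_{i,k}$ and restrict them to $U_{i,k}$. This proves the claim.

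The pairs of data as in the claim form a Banach space, which projects onto the space of data on the levels $0,\dots,4$. By the open mapping theorem, the new datum can be chosen with norm at most $C$ times that of the old one, for a constant $C\ge1$.

Translating by powers of $\gamma$, we can iterate this with the same $C$. Hence every datum on the levels $k\le m$ gives a datum on all levels, unchanged for $k\le m-2$, with
$$\sup|u_{i,k}|=O(C^k)\quad\text{as }k\to+\infty.\tag{3.3}$$

**Step 3: the Fourier–Laplace transform.** Consider a datum on all levels which satisfies (3.3) and vanishes for $k\ll0$. We show that the section of $\mathcal Z$ it defines is represented by one continuous function on $\tilde X$.

Let $u_i$ be the function on $p^{-1}(U_i)$ given by the $u_{i,k}$, and put $g_{ii'}=u_i-u_{i'}$. The series
$$G_{ii'}(x,\lambda)=\sum_{k\in\mathbb Z}\lambda^k\,g_{ii'}(\gamma^{-k}x)$$
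converges locally uniformly for $0<|\lambda|<1/C$, and satisfies $G_{ii'}(\gamma x,\lambda)=\lambda G_{ii'}(x,\lambda)$. So it defines a Čech 1-cocycle with values in $\mathcal L$.

Let $\mathrm{pr}:X\times\mathbb C^*\to\mathbb C^*$ be the projection. The sheaf $R^1\mathrm{pr}_*\mathcal L$ is coherent [G1]. By (3.1), multiplication by $\lambda-\lambda_0$ is surjective on its stalk at $\lambda_0$, and this stalk is zero by Nakayama's lemma. The support of the sheaf is therefore discrete.

Choose an annulus $\mathbb A\subset\{0<|\lambda|<1/C\}$, centered at 0, which avoids this support. Since $\mathbb A$ is Stein, the Leray spectral sequence gives $H^1(X\times\mathbb A,\mathcal L)=0$. Thus $G_{ii'}=F_i-F_{i'}$, with $F_i$ holomorphic on $p^{-1}(U_i)\times\mathbb A$.

Let $f_i$ be the constant term of the Laurent expansion of $F_i$ in $\lambda$. Then $g_{ii'}=f_i-f_{i'}$, and the functions $u_i-f_i$ glue to the required continuous function.

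**Step 4: conclusion.** Given $g\in\mathcal O(D_j\cap B_j)$, write $g=u'-u''$ as in (3.2). The pair $(u',u'')$ defines a section $\zeta$ of $\mathcal Z$ over $D_{j+1}$, which vanishes for $\tau\ll0$.

Take an integer $m\ge b+3$. By Step 1, after modification by a continuous function, $\zeta$ extends to $\Omega_{m+1}$ and still vanishes for $\tau\ll0$. Represent the extension by a datum on the levels $k\le m$ which is zero for $k\ll0$. Step 2 extends it to all levels without changing it over $\Omega_b$.

By Step 3, the original section $\zeta$ is represented by a continuous function $w$ on $D_{j+1}$. Then $f=u'-w$ and $h=u''-w$ are holomorphic, and $g=f-h$. ∎

**Proposition 3.4:** Let $Z\subset\Omega_b$ be a complex subspace with finite support, possibly non-reduced. Then the restriction $\mathcal O(\Omega_b)\to\mathcal O(Z)$ is surjective.

**Proof:** Take a chain from $\Omega_a$ to $\Omega_b$, where $\Omega_a\cap Z=\emptyset$. We prove by induction on $j$ that $\mathcal O(D_j)\to\mathcal O(Z\cap D_j)$ is surjective.

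Fix an element of $\mathcal O(Z\cap D_{j+1})$. Let $f\in\mathcal O(D_j)$ interpolate it on $Z\cap D_j$. The remaining part $Z'$ of $Z\cap D_{j+1}$ lies in $B_j\setminus D_j$. Cartan's Theorem B, together with Runge approximation for the ideal sheaf of $Z'$, gives functions $h_n\in\mathcal O(B_j)$ which interpolate on $Z'$ and converge to $f$ on $D_j\cap B_j$.

By Proposition 3.3 and the open mapping theorem, $f-h_n=f'_n-h'_n$, with $f'_n\to0$ in $\mathcal O(D_j)$ and $h'_n\to0$ in $\mathcal O(B_j)$. The functions $f-f'_n$ and $h_n-h'_n$ glue on $D_{j+1}$, and their restrictions to $Z\cap D_{j+1}$ converge to the given element. So the restriction map has dense image in a finite-dimensional space, and is surjective. ∎

### 3.2 The local ring of the pseudoconcave end

**Lemma 3.5:** If $f\in\mathcal O(\Omega_b)$ and $a<b$, then $\sup_{\Omega_a}|f|\le\max_{\{\tau=a\}}|f|$.

**Proof:** Fix $a'<a$. Among the points where $|f|$ attains its maximum on $\{a'\le\tau\le a\}$, choose a point $x$ with the largest value of $\tau$. Suppose that $\tau(x)<a$.

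In a local embedding we have $\varphi\ge\varphi(x)+\operatorname{Re}h+\varepsilon|z-x|^2$, where $h$ is a polynomial vanishing at $x$. Since $\dim_x\tilde X\ge2$, the set $\{h=0\}$ contains a non-constant holomorphic disc centered at $x$. On a small such disc, $\varphi>\varphi(x)$ away from the center. By the maximum principle, $|f|$ is constant on the disc. This contradicts the choice of $x$. ∎

Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\Omega_0$, and let $Tf=f\circ\gamma$. Then $\|T\|\le1$. By Lemma 3.5, $\|Tf\|\le\max_{\{\tau=-1\}}|f|$, so $T$ is compact by Montel's theorem.

An eigenfunction of $T$ with eigenvalue of modulus 1 extends to $\tilde X$ by the eigenvalue equation. Its modulus descends to $X$ and attains a maximum, so the function is constant. As $\|T^k\|\le1$, the eigenvalue 1 has no non-trivial Jordan block. We obtain a $T$-invariant decomposition
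$$\mathcal H=\mathbb C\oplus\mathcal H_0,\qquad\text{with spectral radius }<1\text{ on }\mathcal H_0.$$

Since $\|T^kf\|=\sup_{\Omega_{-k}}|f|$, every $f\in\mathcal H_0$ tends to 0 as $\tau\to-\infty$. Translating by a power of $\gamma$, we see that every holomorphic function on any $\Omega_a$ has a limit as $\tau\to-\infty$. Denote this limit by $f(o)$.

**Definition 3.6:** The **local ring of the end** is $\mathcal R=\varinjlim_{a\to-\infty}\mathcal O(\Omega_a)$. Its maximal ideal is $\mathfrak m=\{f:f(o)=0\}$, and $\gamma$ acts on $\mathcal R$ as an automorphism.

We write $\mathcal O_m$ for the ring of convergent power series in $m$ variables.

**Proposition 3.7:** The ring $\mathcal R$ is a quotient of some $\mathcal O_m$. Consequently, if $v_1,\dots,v_N\in\mathfrak m$ span $\mathfrak m/\mathfrak m^2$, then every element of $\mathcal R$ is a convergent power series in $v_1,\dots,v_N$.

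**Proof:** By Proposition 3.4 and compactness, there is a holomorphic map $F:\Omega_1\to\mathbb C^m$, with $F(o)=0$, which is a local embedding at every point of $\{\tau=0\}$.

The fibres of $F$ are discrete in $\{\tau\le0\}$. Indeed, a positive-dimensional irreducible component of a fibre cannot meet $\{\tau=0\}$. If it met $\Omega_0$, it would be contained in $\Omega_0$, and $\varphi$ would attain a maximum on it.

In particular, $F$ has at most countably many zeros in $\{\tau\le0\}$. For each such zero $x$ there is an $f\in\mathcal O(\Omega_1)$ with $f(x)\ne f(o)$. Otherwise, applying the equality also to $f\circ\gamma$, we would get $f(x)=f(\gamma x)$ for all $f$, contrary to Proposition 3.4. The functional $f\mapsto f(o)$ is continuous by Lemma 3.5. By Baire's theorem, we can therefore add one component to $F$ so that it has no zeros in $\{\tau\le0\}$.

Now restrict $F$ to $\Omega_0$. The preimages of neighborhoods of 0 are cofinal with the sets $\Omega_a$. For a small ball $B$ centered at 0, the map $F^{-1}(B)\to B\setminus0$ is proper with discrete fibres, hence finite.

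We show that $\mathcal R$ is a finite $\mathcal O_m$-module via $F$. Let $Y_n$ be the union of the $n$-dimensional components of $F^{-1}(B)$, for each $n$ which occurs. By the theorems of Remmert and Remmert–Stein, $F(Y_n)\cup\{0\}$ is analytic of pure dimension $n$. Compose $F$ with a generic linear projection, and shrink the neighborhood of 0. Then $Y_n$ becomes a branched covering, of some finite degree $e$, of a punctured polydisc in $\mathbb C^n$.

Let $\mathcal R_n$ be the ring of restrictions to $Y_n$ of the elements of $\mathcal R$. It is a reduced, torsion-free $\mathcal O_n$-algebra. The elementary symmetric functions of the values of $f\in\mathcal R_n$ on the fibres are bounded, and hence extend holomorphically. So $f$ satisfies a monic equation of degree $e$ over $\mathcal O_n$.

Let $\mathbb K$ be the fraction field of $\mathcal O_n$. Every finitely generated subalgebra of $\mathcal R_n\otimes\mathbb K$ is a finite product of finite extensions of $\mathbb K$. It is generated by one element, and thus has dimension at most $e$. Hence $\mathcal R_n\otimes\mathbb K$ is itself such a product. The integral closure of $\mathcal O_n$ in it is finite over $\mathcal O_n$, and so is $\mathcal R_n$. As $\mathcal R$ embeds into $\prod_n\mathcal R_n$, it is finite over $\mathcal O_m$.

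Choose module generators $1,g_1,\dots,g_s$ with $g_i\in\mathfrak m$. Substitution of $(F,g_1,\dots,g_s)$ gives a surjection $\mathcal O_{m+s}\to\mathcal R$. The last assertion holds because a local homomorphism of analytic algebras which is surjective on cotangent spaces is surjective. ∎

### 3.3 The embedding theorem

Both remaining implications use the following consequence of Riesz–Schauder theory, whose proof is given at the end of this subsection.

**Lemma 3.8:** Let $T$ be a compact operator on a Banach space $E$. Let $r:E\to E'$ be a linear surjection onto a finite-dimensional space, with $rT=T'r$ for an invertible operator $T'$. Then there is a finite-dimensional subspace $V\subset E$ with $T(V)=V$ and $r(V)=E'$.

**Proof of Theorem 3.1, (ii) ⇒ (i):** The space $\mathfrak m/\mathfrak m^2$ is finite-dimensional by Proposition 3.7. The image of $\mathcal H_0$ in it is invariant under $\gamma^*$, hence also under its inverse. Every element of $\mathfrak m$ is carried into $\mathcal H_0$ by a power of $\gamma^*$. Therefore $\mathcal H_0\to\mathfrak m/\mathfrak m^2$ is surjective.

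Let $V\subset\mathcal H_0$ be given by Lemma 3.8. Since $T$ is invertible on $V$, the functions in $V$ extend to $\tilde X$. Evaluation gives a holomorphic map
$$\Phi:\tilde X\to V^*,\qquad\Phi\circ\gamma=A\circ\Phi,$$
where $A$ is the transpose of $T|_V$. The eigenvalues of $A$ satisfy $0<|\alpha|<1$.

We claim that $\Phi$ is an injective immersion. If not, let $\ell$ be either the difference of the evaluations at two distinct points with the same image, or a non-zero Zariski tangent vector killed by $d\Phi$. Put $\ell_k(f)=\ell(f\circ\gamma^k)$. For large $k$ this is a continuous functional on $\mathcal O(\Omega_0)$, and it is non-zero by Proposition 3.4.

By equivariance, $\ell_k$ kills every function which is a holomorphic function of $\Phi$ near its support. By Proposition 3.7, each $f\in\mathcal O(\Omega_0)$ is a holomorphic function of $\Phi$ on some $\Omega_a$. So $\ell_k(f)=0$ for all large $k$. The Fréchet space $\mathcal O(\Omega_0)$ is then a countable union of closed hyperplanes, contradicting Baire's theorem.

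Finally, $\Phi$ has no zero, since $\Phi(x)=0$ would imply $\Phi(\gamma x)=\Phi(x)$. Thus $\Phi$ descends to an injective immersion $X\to H_A$. As $X$ is compact, this is a closed embedding.

**(i) ⇒ (ii):** Let $X\subset H_A$, and let $\tilde X$ be a connected component of its preimage in $\mathbb C^N\setminus0$. It is not compact, so its stabilizer is generated by a positive power of $A$. Replacing $A$ by this power, we may assume that $\tilde X$ is the whole preimage. A potential of $H_A$ ([OV1], [OV2]) restricts to a potential on $\tilde X$. By Theorem 2.5, it remains to prove that $H^1(X,L_\lambda)=0$ for some $\lambda$.

We first recall why $H^*(H_A,L_\mu)=0$ for all $\mu$ outside a countable set, cf. [M]. Suppose that $A$ is diagonal, with eigenvalues $\alpha_i$. The cohomology of $\mathcal O$ on $\mathbb C^N\setminus0$ consists of entire power series in degree 0, and of Laurent series with all exponents negative in degree $N-1$.

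The operator $A^*-\mu$ multiplies the coefficient of $z^I$ by $\alpha^I-\mu$. If $\mu$ is none of the numbers $\alpha^I$, these factors are bounded away from zero, and the operator is bijective. The vanishing then follows from the exact sequence
$$0\to L_\mu\to p_*\mathcal O\xrightarrow{A^*-\mu}p_*\mathcal O\to0.$$
A general $A$ has conjugates tending to a diagonal matrix, so the general case follows by semicontinuity.

By the Remmert–Stein theorem, $\bar X=\tilde X\cup\{0\}$ is analytic in $\mathbb C^N$. We construct an $A$-equivariant resolution
$$\cdots\to\mathcal O\otimes W_2\to\mathcal O\otimes W_1\to\mathcal O\to\mathcal O_{\bar X}\to0,\tag{3.4}$$
where the $W_i$ are finite-dimensional representations of $\langle A\rangle$. It suffices to show that every invariant coherent subsheaf $\mathcal S\subset\mathcal O\otimes W$ is generated by a finite-dimensional invariant space of sections.

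Choose a ball $B$, for a suitable norm, with $A(\bar B)\subset B$. The generator acts compactly on the Banach space of bounded sections of $\mathcal S$ over $B$. By Cartan's Theorem A, this space surjects onto the fibre of $\mathcal S$ at 0. Lemma 3.8 gives a finite-dimensional invariant subspace which still surjects. Its elements extend to $\mathbb C^N$. They generate $\mathcal S$ near 0 by Nakayama's lemma, and everywhere by invariance. This gives (3.4).

The resolution descends to a resolution of $\mathcal O_X$ on $H_A$ by flat bundles, each an iterated extension of line bundles $L_\mu$. For $\lambda$ outside a countable set, all these bundles have zero cohomology after twisting by $L_\lambda$. Then $H^1(X,L_\lambda)$ is isomorphic to cohomology groups of coherent sheaves on $H_A$ in arbitrarily high degrees, and so it is zero. ∎

**Proof of Lemma 3.8:** Let $P$ be the characteristic polynomial of $T'$. Since $P(0)\ne0$, the operator $P(T)$ is a non-zero scalar plus a compact operator. By the Riesz–Schauder theorem,
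$$E=\ker P(T)^k\oplus\operatorname{im}P(T)^k$$
for large $k$, and the first summand $V$ is finite-dimensional. The second summand is killed by $r$, so $r(V)=E'$. The operator $T$ is invertible on $V$ because $P(0)\ne0$. ∎

### 3.4 Consequences and examples

**Corollary 3.9:** Let $X$ be LCK with potential. If $X$ is normal, or is Cohen–Macaulay of dimension at least 3, then it embeds into a linear Hopf manifold and has no isolated singular points. In particular, every normal surface which is LCK with potential is smooth.

**Proof:** In both cases $\delta(X)=0$, so Theorem 3.1 applies. The singular locus of the analytic set $\bar X\subset\mathbb C^N$ is analytic and $A$-invariant. An isolated singular point of $X$ would give it infinitely many isolated points accumulating at 0, which is impossible. ∎

**Example 3.10:** Take two distinct unit vectors $a,b\in\mathbb C^n$, $n\ge2$. Let $\tilde X$ be obtained from $\mathbb C^n\setminus0$ by gluing $2^ka$ to $2^kb$ transversally, for all $k\in\mathbb Z$. Let $X$ be its quotient by $z\mapsto z/2$.

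Near a glued point, $\tilde X$ is the union of two complementary affine subspaces of $\mathbb C^{2n}$. The function $|z|^2$ extends there as the sum of its two branches minus their common value, and this extension is strictly psh. So $X$ is LCK with potential. Here $Q$ has length one and $\delta(X)=1$. Thus $X$ embeds into no linear Hopf manifold.

For the next example we need to smooth a continuous potential.

**Lemma 3.11:** Let $\tilde X\to X$ be a $\mathbb Z$-covering with a continuous, positive, strictly psh function $\varphi$ satisfying $\varphi\circ\gamma=c\varphi$, $0<c<1$. Then $X$ is LCK with potential.

**Proof:** Choose a smooth function $\beta\ge0$ with compact support, such that $\beta\ge\varphi$ on $\{0\le\tau\le1\}$. For small $\varepsilon>0$, the function $\varphi+8\varepsilon\beta$ is strictly psh. Richberg's approximation theorem [Ri] gives a smooth strictly psh function $\psi$ with
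$$\varphi+8\varepsilon\beta\le\psi\le(1+\varepsilon)\varphi+8\varepsilon\beta.$$
Put $\psi_k=c^{-k}\psi\circ\gamma^k$. At every point some $\psi_k$ is at least $(1+8\varepsilon)\varphi$, while locally all but finitely many of them are at most $(1+\varepsilon)\varphi$.

Average $\max_k(s_k\psi_k)$ over independent variables $s_k$ having the same smooth density, supported in $[1,1+\varepsilon]$. Locally, the result is a smooth, convex, non-decreasing, positively homogeneous function of finitely many $\psi_k$. Hence it is smooth and strictly psh. By construction, $\gamma$ multiplies it by $c$. ∎

**Example 3.12:** Let $H$ be the quotient of $\mathbb C^3\setminus0$ by $z\mapsto z/2$, and let $\Gamma\subset H$ be the elliptic curve given by the $z_1$-axis. The vector fields $z_1\partial/\partial z_2$ and $z_1\partial/\partial z_3$ span a trivial subbundle of $TH|_\Gamma$, transversal to $\Gamma$. A map $\Gamma\to\mathbb P^1$ of degree $d$ defines a line subbundle $\Lambda$ of this bundle, of degree $-d$. Here $d=0$ or $d\ge2$.

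Let $X_d$ be the topological space $H$ with the structure sheaf
$$\mathcal O_{X_d}=\{f\in\mathcal O_H:\ df|_\Lambda=0\}.$$
Choose local coordinates $(x,y,w)$ with $\Gamma=\{y=w=0\}$ and $\Lambda$ spanned by $\partial/\partial y$. Then $X_d$ is locally the image of the finite injective map
$$G(x,y,w)=(x,\,w,\,y^2,\,y^3,\,yw).$$
So the spaces $X_d$ are irreducible threefolds homeomorphic to $S^1\times S^5$. They all have the same singularity at every point of $\Gamma$.

Every holomorphic disc in $X_d$ lifts holomorphically to $H$, since a continuous function with holomorphic square is holomorphic. Locally on the covering, $|z|^2-\varepsilon|G|^2$ is therefore subharmonic along all discs, for small $\varepsilon$. Such a function is psh by the theorem of Fornæss and Narasimhan [FN, Theorem 5.3.1]. Thus $|z|^2$ is continuous and strictly psh on the covering of $X_d$, and $X_d$ is LCK with potential by Lemma 3.11.

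The map $f\mapsto df|_\Lambda$ identifies $Q=Q_1$ with $\Lambda^*$, so that $\delta(X_d)=d$. By Theorem 3.1, $X_0$ is a subvariety of a linear Hopf manifold, while none of the spaces $X_d$ with $d\ge2$ is.
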